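\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb A}\newcommand{\BH}{\mathbb H}\newcommand{\BQ}{\mathbb Q}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}\newcommand{\CT}{\mathcal T}\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SO}{\mathrm{SO}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Mp}{\mathrm{Mp}}\newcommand{\PGL}{\mathrm{PGL}}
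\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Span}{\mathrm{Span}}
\newcommand{\FJ}{\mathrm{FJ}}\newcommand{\ev}{\mathrm{ev}}\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted descents with prescribed square class]
{Twisted automorphic descents with prescribed square class and the reciprocal branching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a cuspidal representation of a special orthogonal group in $2m+1$ variables, with a generic global Arthur parameter. The reciprocal branching problem asks for a cuspidal representation of a larger group, again with a generic parameter, that has a non-zero Bessel period with $\sigma$. For $m=1$, Jiang, Liu and Xu approached it through the twisted descent of an orthogonal representation $\tau$ of $\GL_{2n}$ with $L(\frac12,\tau\times\sigma)\ne0$. They proved that the descent of depth $n$ is non-zero for some square class, and obtained generic parameters under conditions on that class and on $\tau$. For every $m$, we prove that the descent is non-zero for all square classes at each depth below $n$, and at depth $n$ for all classes that satisfy finitely many local conditions, with one possible exception if $m=1$. In each of these cases it contains infinitely many solutions of the problem, and their parameters contain $\tau$.
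\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A branching law describes the restriction of a given representation to a subgroup. One can instead fix the representation of the subgroup, and look for representations of the larger group in whose restriction it occurs. Frobenius reciprocity settles this as long as nothing more is required. In the automorphic setting one does require more: the new representation should be cuspidal, its Arthur parameter should be generic, and one would like to prescribe the group and a part of the parameter. Jiang, Liu and Xu \cite{JLX} called this the {\sl reciprocal branching problem} and studied it for orthogonal groups in three variables. We treat orthogonal groups in any odd number of variables.

\subsection{The reciprocal branching problem and earlier work}
Let $F$ be a number field with ring of adeles $\BA$, and fix a non-trivial character $\psi$ of $F\bs\BA$. A {\it generic} global Arthur parameter of an even (resp.\ odd) special orthogonal group is an isobaric sum of distinct cuspidal representations of general linear groups, all of orthogonal (resp.\ symplectic) type. As in \cite{JLX}, we use the endoscopic classification \cite{A}; for even orthogonal groups that are not quasi-split we use \cite{CZ}.

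Let $V_0$ be a quadratic space of dimension $2m+1\ge3$ over $F$. Let $\sigma$ be an irreducible cuspidal representation of $\SO(V_0)(\BA)$ with a generic parameter $\phi_\sigma$. The larger groups relevant to $\SO(V_0)$ in the sense of \cite{GGP} are the groups $\SO(W)$ with
\begin{equation}\label{W}
W=V_0\oplus\pair{-\beta}\oplus\BH^{b},\qquad \beta\in F^\times,\quad b\ge0,
\end{equation}
where $\BH$ is the hyperbolic plane.

\medskip
{\bf Reciprocal Branching Problem.} {\sl Find such a $W$ and an irreducible cuspidal representation $\pi$ of $\SO(W)(\BA)$, with a generic parameter $\phi_\pi$, such that $(\pi,\sigma)$ has a non-zero Bessel period.}
\medskip

We call such a $\pi$ a {\it solution} for $\sigma$. By \cite[Theorem 5.7]{JZ20}, every solution satisfies $L(\frac12,\phi_\pi\times\phi_\sigma)\ne0$.

Let $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ be a representation of $\GL_{2n}(\BA)$, $n\ge1$, where the $\tau_i$ are distinct cuspidal representations of $\GL_{n_i}(\BA)$ of orthogonal type. Assume that
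\begin{equation}\label{Lnonzero}
L(\tfrac12,\tau\times\phi_\sigma)\ne0 .
\end{equation}
There is then a residual representation $\CE_{\tau\otimes\sigma}$ of $\SO(V_0\oplus\BH^{2n})(\BA)$. Its Bessel-Fourier coefficients of depth $\ell$ and square class $\beta$ form the {\it twisted automorphic descent} $\CD_{\ell,\beta}$ of Jiang and Zhang \cite{JZ20}, which extends the descent of Ginzburg, Rallis and Soudry \cite{GRS}. It is a space of automorphic functions on $G(\BA)$, where $G=\SO(W)$ and $W$ is the space \eqref{W} with
$$\dim W=2n+2k,\qquad k=m+n-\ell .$$

The main theorem of \cite{JLX} concerns $m=1$ and $\ell=n$. It asserts that $\CD_{n,\beta}\ne0$ for some $\beta$, and \cite[Remark 5.5]{JLX} extends this to all $m$. It asserts cuspidality under an assumption on Gan-Gross-Prasad pairs, or under conditions on $\beta$ and the central character $\omega_\tau$. It gives generic parameters if $\omega_\tau=1$ and the $\beta$ found is not a square. The method, which raises nilpotent orbits as in \cite{JLS}, does not control $\beta$, so the resulting answer to the problem is conditional. The general non-vanishing theorems of \cite{JLXZ,Y}, for descents twisted by a character of a torus, also produce an unspecified square class. Jiang and Zhang \cite{JZ21} discuss the problem in general rank, and use zeta integrals to restrict the parameters of pairs with a non-zero Bessel period.

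\subsection{The descent with a prescribed square class}
Let $\chi_W$ be the quadratic character attached to the discriminant $(-1)^m\beta\det V_0$ of $W$, and put
$$\eta_\beta=\chi_W\,\omega_\tau .$$
In \S\ref{boundary} we attach to $(\tau,\sigma)$ a finite set $S$ of non-complex places. {\it If $m\ge2$, it contains only real places.} We call $\beta$ {\it admissible} if
\begin{itemize}
\item $\eta_{\beta,u}=\mathrm{sgn}^m$ for real $u\in S$, and $\eta_{\beta,u}\ne1$ for finite $u\in S$;
\item $\eta_\beta\ne1$, in case $m=1$.
\end{itemize}
Infinitely many square classes are admissible, by weak approximation. If $m\ge2$, every $\beta$ with $\eta_{\beta,u}=\mathrm{sgn}^m$ at all real places is admissible. In particular, for $m\ge 2$ there is no condition over a totally imaginary field.

\begin{thm}\label{main}
Let $\tau$ and $\sigma$ be as above, let $0\le\ell\le n$, and let $\beta\in F^\times$.
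\begin{itemize}
\item[(a)] If $\ell<n$, or if $\ell=n$ and $\beta$ is admissible, then $\CD_{\ell,\beta}\ne0$.
\item[(b)] Under the same condition, the $L^2$-closure of the space of cuspidal functions in $\CD_{\ell,\beta}$ contains infinitely many inequivalent solutions $\pi$ for $\sigma$. Their parameters have the form
$$\phi_\pi=\tau\boxplus\phi',$$
where $\phi'$ has dimension $2k$ and central character $\eta_\beta$, and $L(\frac12,\phi'\times\phi_\sigma)\ne0$.
\item[(c)] An irreducible cuspidal representation $\pi$ of $G(\BA)$ with a generic parameter pairs non-trivially with $\CD_{\ell,\beta}$ if and only if $\pi$ is a solution for $\sigma$ and $\phi_\pi$ contains $\tau$.
\item[(d)] Let $m=1$, $\ell=n$ and $\eta_\beta\ne1$. Then every irreducible cuspidal representation that pairs non-trivially with $\CD_{n,\beta}$ has a generic parameter. Suppose in addition that no $n_i$ equals $1$, and that $\omega_{\tau_i}\ne\eta_\beta$ whenever $n_i=2$. Then $\CD_{n,\beta}$ is cuspidal and multiplicity free.
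\end{itemize}
\end{thm}

No assumption on Gan-Gross-Prasad pairs or on $\omega_\tau$ is made. The theorem identifies the parameters that can be part of a solution.

\begin{cor}\label{cor}
Let $W$ be any space \eqref{W} with $2n+2m<\dim W\le4n+2m$, and drop the assumption \eqref{Lnonzero}. Then $\SO(W)$ carries a solution for $\sigma$ whose parameter contains $\tau$ if and only if $L(\frac12,\tau\times\phi_\sigma)\ne0$.
\end{cor}

If no part of the parameter is prescribed, the descent can be replaced by a Poincar\'e series, following Prasad and Schulze-Pillot \cite{PSP}. This case is much easier.

\begin{thm}\label{poincare}
For every $\sigma$ and every space \eqref{W}, the group $\SO(W)$ carries infinitely many inequivalent solutions for $\sigma$.
\end{thm}

Conditions on $\beta$ at depth $n$ cannot be avoided (Remark \ref{sharp}). We do not determine $S$, and we do not prove that $\CD_{n,\beta}$ vanishes whenever one of the local conditions fails. Some restriction on the small summands of $\tau$ in Part (d) is also necessary (Remark \ref{noncusp}).

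The main step is a local-global principle (Proposition \ref{faithful}): at a finite place, the global descent detects every vector in a large piece of the local twisted Jacquet module. To prove it, we join the Bessel-Fourier coefficient to the constant term of $\CE_{\tau\otimes\sigma}$ by a chain of root exchanges, in the manner of Gomez, Gourevitch and Sahi \cite{GGS}. For $\ell<n$ this works for every $\beta$. For $\ell=n$ exactly one direction cannot be exchanged, and it lies in the $\SL_2$ used in \cite{JLS,JLX}. We show that the corresponding Fourier-Jacobi coefficient is an Eisenstein series of weight $m+\frac12$ on $\Mp_2$ plus a square-integrable function, and that the latter cannot cancel a Fourier coefficient of the former. The model is the representation of integers by quadratic forms, with its exceptional square classes in three variables (see \cite{DSP}).

We recall the construction in \S\ref{setup} and study its local structure in \S\ref{local}. Cuspidality is treated in \S\ref{cusp} and non-vanishing in \S\ref{nonvan}. The parameters are determined, and the proofs completed, in \S\ref{final}.

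\section{Residual representations and their descents}\label{setup}

\subsection{Notation}
Write $V=Y\oplus V_0\oplus X$ and $H=\SO(V)$. Here $Y=\Span\{e_1,\dots,e_{2n}\}$ and $X=\Span\{e_{-1},\dots,e_{-2n}\}$ are isotropic, and $\pair{e_i,e_{-j}}=\delta_{ij}$. Put $Y_\ell=\Span\{e_1,\dots,e_\ell\}$ and $V^{(\ell)}=\Span\{e_{\pm1},\dots,e_{\pm\ell}\}^\perp$. We identify the Lie algebra $\fh$ of $H$ with $\wedge^2V$ by $(a\wedge b)x=\pair{b,x}a-\pair{a,x}b$. Let $P$ be the stabilizer of $X$. The nilradicals of the stabilizers of $X$ and $Y$ are
$$\fu_X=\wedge^2X\oplus(V_0\wedge X),\qquad\fu_Y=\wedge^2Y\oplus(V_0\wedge Y).$$
Let $\fz=\Span\{e_i\wedge e_{-j}:i<j\}\subset\mathfrak{gl}(Y)$.

We write $\nu=|\det|$, and use $\times$ and $\rtimes$ for normalized parabolic induction. Representations are spaces of smooth vectors. For a group $L$ over $F$, put $[L]=L(F)\bs L(\BA)$. A superscript $v$ means that the place $v$ is omitted.

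\subsection{The residual representations}\label{resid}
We recall the following from \cite[\S5]{JZ20}; see also \cite[\S2.2, \S4]{JLX}. The Eisenstein series $E(s,f)$ attached to $\tau\nu^s\rtimes\sigma$ has a pole of order $r$ at $s=\frac12$. Its leading coefficients form an irreducible square-integrable representation
$$\Pi=\CE_{\tau\otimes\sigma}=\otimes_u\Pi_u,$$
with parameter $(\tau_1,2)\boxplus\cdots\boxplus(\tau_r,2)\boxplus\phi_\sigma$.

For $A\subset\{1,\dots,r\}$, let $\tau_A=\boxplus_{i\in A}\tau_i$ and $d_A=\sum_{i\in A}n_i$. Let $\Pi^A$ be the residual representation formed with $\sigma$ and the $\tau_i$, $i\notin A$. The normalized constant term of $\Pi$ along the stabilizer of an isotropic subspace of dimension $q$ lies, on the Levi subgroup, in
\begin{equation}\label{constterm}
\sum_{d_A=q}\tau_A\nu^{-1/2}\otimes\Pi^A .
\end{equation}
The constant term along $P$ is the tensor product of embeddings
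$$\Pi_u\hookrightarrow I_u:=\mathrm{Ind}_{P(F_u)}^{H(F_u)}(\tau_u\nu^{-1/2}\otimes\sigma_u).$$
Define $\CW_u:I_u\to\sigma_u$ by evaluating at $1$ and applying the Whittaker functional of $\tau_u$ for the character $\psi(\sum z_{i,i+1})$ of $\exp\fz$.

\subsection{The twisted automorphic descent}
Let $N_\ell$ be the unipotent radical of the stabilizer of $Y_1\subset\cdots\subset Y_\ell$. For $w'\in V^{(\ell)}$ put
$$\psi_{w'}(x)=\psi\Big(\sum_{i=1}^{\ell-1}\pair{xe_{i+1},e_{-i}}+\pair{xw',e_{-\ell}}\Big),\qquad x\in N_\ell .$$
We take $w=e_{\ell+1}+\frac\beta2e_{-\ell-1}$, so that $\pair{w,w}=\beta$. Put $W=w^\perp\cap V^{(\ell)}$ and $G=\SO(W)$. The descent $\CD_{\ell,\beta}$ consists of the functions
$$\varphi^{\psi_\ell}(g)=\int_{[N_\ell]}\varphi(xg)\psi_w^{-1}(x)\,dx,\qquad g\in G(\BA),\quad\varphi\in\Pi .$$
For $\ell=0$ this is restriction to $G(\BA)$. For $a$ at most the Witt index of $W$, define $W_a$ by $W=W_a\oplus\BH^a$.

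\subsection{The global zeta integrals}\label{zeta}
Let $\pi$ be an irreducible cuspidal representation of $G(\BA)$, and put
$$\CZ(s)=\int_{[G]}E(s,f)^{\psi_\ell}(g)\,\overline{\varphi_\pi(g)}\,dg,\qquad\varphi_\pi\in\pi .$$
We use the following results of \cite[\S4, \S5 and Appendix A]{JZ20}; see also \cite[\S2.3]{JZ21}. In (Z1)--(Z3), $\tau$ can be any isobaric sum of distinct unitary cuspidal representations. The case $m=0$ is allowed, and the Bessel period is then a Whittaker coefficient.
\begin{itemize}
\item[(Z1)] $\CZ(s)$ vanishes identically unless $(\pi,\sigma)$ has a non-zero Bessel period.
\item[(Z2)] For factorizable data that are unramified outside a finite set $T$,
$$\CZ(s)=\frac{L^T(s+\frac12,\tau\times\pi)}{L^T(s+1,\tau\times\sigma)\,L^T(2s+1,\tau,\Sym^2)}\prod_{u\in T}\CZ_u(s).$$
Here $\CZ_u(s)$ is meromorphic, and depends only on the data at $u$ and the local factor of the Bessel period of $(\pi,\sigma)$.
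\item[(Z3)] If this period is non-zero, the data at $u$ can be chosen so that $\CZ_u(s)$ has no zero at $s=\frac12$.
\end{itemize}
If $\phi_\pi$ is generic, the order of the pole of $L^T(s,\tau\times\pi)$ at $s=1$ is the number of common summands of $\tau$ and $\phi_\pi$. So (Z2) and (Z3) give the reciprocal non-vanishing of Jiang and Zhang:
\begin{itemize}
\item[(Z4)] If $\phi_\pi$ is generic and contains $\tau$, and $(\pi,\sigma)$ has a non-zero Bessel period, then $\pi$ pairs non-trivially with $\CD_{\ell,\beta}$.
\end{itemize}

\section{Local structure of the descent}\label{local}

In this section groups are identified with their points over a $p$-adic completion of $F$.

\subsection{Twisted Jacquet modules of induced representations}
Let $\SO(V')$ and $\SO(W')$ be a relevant pair with $\dim V'$ odd, and let $\Xi$ be a smooth representation of $\SO(V')$. We define a representation $\CJ_{W'}(\Xi)$ of $\SO(W')$. If $\dim W'<\dim V'$, it is the twisted Jacquet module of Bessel type. If $\dim W'>\dim V'$, it is compactly induced from the Bessel subgroup, acting by $\Xi$ and the Bessel character. The functor $\CJ_{W'}$ is exact.

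\begin{lem}\label{filtration}
Let $V'\oplus\BH^j\cong W\oplus\pair\beta\oplus\BH^\ell$, with $\ell\geq 0$ and $\dim W$ even. Let $\delta$ and $\Xi$ be smooth representations of $\GL_j$ and $\SO(V')$. Then $\CJ_W(\delta\rtimes\Xi)$ has a finite filtration with quotients
$$\nu^{1/2}\delta^{(j-a)}\rtimes\CJ_{W_a}(\Xi),\qquad 0\le a\le j .$$
Here $a$ is at most the Witt index of $W$, and $\delta^{(i)}$ is the derivative of \cite{BZ}. If $W_a=0\neq W$, both classes of Siegel parabolic subgroups occur.

If $j>\ell$, let $\Omega$ be the open set of isotropic $j$-planes that meet $Y_\ell^\perp$ in dimension $j-\ell$. The sections with compact support in $\Omega$ account for the quotients with $\dim W_a\ge\dim V'-1$.
\end{lem}

\begin{proof}
This is \cite[Theorem 5.1]{GRS}, with the contribution of the open orbit filtered further. The quotients with $j-a\le\ell$ are listed there. They come from the non-open orbits of planes that meet $Y_\ell^\perp$ in dimension $a$. The open orbit contributes a representation induced from $(\Phi^-)^\ell\delta\otimes\Xi$, in the notation of \cite{BZ}. The Bernstein-Zelevinsky filtration of $(\Phi^-)^\ell\delta$ and induction in stages give the quotients with $j-a>\ell$.
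\end{proof}

Let $v$ be a finite place, and let $I_v^\Omega\subset I_v$ be the space of sections with compact support in $\Omega$. Let $\fn_\ell$ be the Lie algebra of $N_\ell$, and put
$$\fc=\fn_\ell\cap\fu_Y=Y_\ell\wedge(Y\oplus V_0),\qquad C=\exp\fc .$$
The group $C$ embeds as a closed subset of $\Omega$. So for $f\in I_v^\Omega$ the integrand of
\begin{equation}\label{J}
J(f)=\int_C\CW_v(cf)\,\psi_w^{-1}(c)\,dc
\end{equation}
has compact support.

\begin{lem}\label{injective}
If $f\in I_v^\Omega$ and $J(gf)=0$ for all $g\in G$, then the image of $f$ in $\CJ_W(I_v)$ is zero.
\end{lem}

\begin{proof}
Write $V^{(\ell)}=Y'\oplus V_0\oplus X'$ with $Y'\subset Y$ and $X'\subset X$. Put $P'=P\cap\SO(V^{(\ell)})$ and $N'=N_\ell\cap P=N_\ell\cap\GL(Y)$. Then $N_\ell=N'C$, and $N_\ell\,\SO(V^{(\ell)})$ is transitive on $\Omega$. Hence $\CJ_W(I_v^\Omega)$ is the space of sections of a sheaf on $P'\bs\SO(V^{(\ell)})$, whose stalk at $h$ is $(\tau_v\otimes\sigma_v)_{N',\psi_{hw}}$. The germ of $f$ at $h$ is the image of
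$$f_h=\int_Cf(ch)\psi_{hw}^{-1}(c)\,dc .$$
We show that all germs vanish. Note that $\psi_{hw}|_{N'}$ depends only on the $Y'$-component $y(h)$ of $hw$.

A Whittaker function of $\tau_v$ is determined by its restriction to the mirabolic subgroup \cite{B}. Applying the exact functor $\Phi^-$, we get the same statement for $(\Phi^-)^i\tau_v$, for every $i<2n$. The image of $G\cap P'$ in $\GL(Y')$ is the stabilizer of $e_{\ell+1}$. Thus the case $i=\ell$ and the hypothesis show that the germs vanish on $P'G$. By Witt's theorem, $P'G$ is the set where $y(h)\ne0$. For $\ell=0$ we conclude by density.

Let $\ell\ge1$ and $y(h)=0$. For $h'$ near $h$ we have $f_{h'}=f_h$, and the $y(h')$ fill a neighbourhood of $0$ in $Y'$. View the image of $f_h$ in $(\Phi^-)^{\ell-1}\tau_v\otimes\sigma_v$ as a section of a sheaf on $Y'$, the dual of the unipotent radical of the mirabolic subgroup. It vanishes on a punctured neighbourhood of $0$. If its germ at $0$ were non-zero, cutting it off near $0$ would give a non-zero vector fixed by this unipotent radical. The Whittaker function of such a vector vanishes on the mirabolic subgroup. This contradicts the case $i=\ell-1$.
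\end{proof}

\subsection{An auxiliary place}\label{aux}
Choose an odd finite place $v$ at which $V_0$ and $W$ are split, all the representations are unramified, and all $\omega_{\tau_i}$ are trivial. Write
$$\tau_v=\mu_1\times\mu_1^{-1}\times\cdots\times\mu_n\times\mu_n^{-1},\qquad\sigma_v=\xi_1\times\cdots\times\xi_m\rtimes1 .$$
The exponents of these unramified characters lie in $(-\frac12,\frac12)$. Comparing Satake parameters, we see that
\begin{equation}\label{deltaA}
\Pi^A_v\ \text{ is a subquotient of }\ \delta_A\rtimes\Xi_A .
\end{equation}
Here $\delta_A$ is the product of the $\xi_i$ and of $n-\lceil d_A/2\rceil$ unramified characters $\mu\circ\det$ of $\GL_2$. The representation $\Xi_A$ is the trivial representation of $\SO_1$ if $d_A$ is even, and the trivial representation $\one$ of the split $\SO_3$ if $d_A$ is odd. For $\delta=\delta_A$, only the indices $a\ge n-\lceil d_A/2\rceil$ contribute in Lemma \ref{filtration}.

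We now choose a representation $\rho$ of the split group $\SO(W_n)=\SO_{2k}$.
\begin{itemize}
\item If $k=1$, let $\rho$ be a unitary character of $F_v^\times$ whose square is ramified, and put $\phi_\rho=\rho\oplus\rho^{-1}$.
\item If $k\ge2$, let $\phi_\rho$ be a sum of $k$ distinct irreducible orthogonal two-dimensional representations of the Weil group, with $\det\phi_\rho=1$. (Induce them in pairs from one quadratic extension. For odd $k$, begin with one from each of the three quadratic extensions.) Let $\rho$ be a representation with this parameter that is generic for the Whittaker datum determined by $V_0$. It is supercuspidal.
\end{itemize}
In both cases there are infinitely many choices up to unramified twist. On a split even orthogonal group, let $\mathbf e_\rho$ be the Bernstein projector onto the blocks whose cuspidal support consists of unramified characters together with $\rho$ or its outer conjugate. For $k=1$, unramified twists of $\rho$ are allowed.

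\begin{lem}\label{rho}
Let $k\ge2$. Then $\rho$ occurs in $\CJ_{W_n}(\sigma_v)$, and $\mathbf e_\rho\CJ_{W_n}(\one)=0$.
\end{lem}

\begin{proof}
Let $\mathsf m(\Xi)$ be the multiplicity of $\rho$ in $\CJ_{W_n}(\Xi)$. It is additive in exact sequences. If $\delta$ is a principal series of a large enough $\GL_j$, Lemma \ref{filtration} gives $\mathsf m(\delta\rtimes\Xi)=\mathsf m(\Xi)$. Hence every principal series has the same multiplicity as the trivial representation of $\SO_1$, namely $1$. This proves the first claim, and gives $\mathsf m(\one)+\mathsf m(\mathrm{St})=1$ for the Steinberg representation of $\SO_3$.

No summand $M$ of $\phi_\rho$ has inertia invariants. So $\epsilon(\frac12,M\otimes\phi_{\mathrm{St}})\det M(-1)=1$, and the Gross-Prasad character of $(\phi_\rho,\phi_{\mathrm{St}})$ is trivial. By Waldspurger's theorem \cite{W12}, the distinguished pair in this Vogan packet is the generic one. Thus $\mathsf m(\mathrm{St})=1$ and $\mathsf m(\one)=0$. The same holds for the outer conjugate of $\rho$.
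\end{proof}

Part (1) of the next proposition is of the kind predicted by the local non-tempered Gan-Gross-Prasad conjecture (see \cite{CCW}). We prove it by globalization, since $\tau_v$ and $\sigma_v$ are not known to be tempered.

\begin{prop}\label{localnonzero}
Let $\ell\le n$. Then the following hold.
\begin{enumerate}
\item $\mathbf e_\rho\CJ_W(\Pi_v)\ne0$.
\item $\mathbf e_\rho\CJ_W(I_v)\subset\CJ_W(I_v^\Omega)$.
\item If $k\ge2$, every irreducible subquotient of $\mathbf e_\rho\CJ_W(\Pi_v)$ has cuspidal support $(\mu_1,\dots,\mu_n;\rho)$, up to outer conjugation.
\end{enumerate}
\end{prop}

\begin{proof}
The quotient $\CJ_W(I_v)/\CJ_W(I_v^\Omega)$ is built from the pieces of Lemma \ref{filtration} with $\dim W_a\le2m-2<2k$. As $\tau_v$ is unramified, $\mathbf e_\rho$ kills them. This proves (2). For (3), use \eqref{deltaA} with $A=\emptyset$. Only $a=n$ survives, and $\nu^{1/2}\delta_\emptyset^{(n+m)}=\mu_1\times\cdots\times\mu_n$.

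We prove (1). The parameter $\phi_\rho$ is a sum of $k$ representations, each induced from a character of a quadratic \'etale algebra that is trivial on $F_v^\times$. Globalize these algebras to fields, and the characters to Hecke characters trivial on $\BA^\times$. We get a generic orthogonal parameter $\phi^\flat$ with $\phi^\flat_v=\phi_\rho$, after an unramified twist of $\rho$ if $k=1$. In the same way choose a generic orthogonal $\tau'$ of dimension $2k$ with $\tau'_v=\chi_1\times\chi_1^{-1}\times\cdots\times\chi_k\times\chi_k^{-1}$. We require the restrictions of the $\chi_j^{\pm1}$ to the units to be non-trivial, distinct, and different from those of $\rho^{\pm1}$ if $k=1$.

Choose $c\in F^\times$ with $V_0\cong\pair c\oplus\BH^m$ over $F_v$. By \cite{GRS,A}, there is a cuspidal representation $\pi^\flat$ with parameter $\tau\boxplus\tau'\boxplus\phi^\flat$, on a quasi-split group relevant to $\SO(\pair c)$, whose corresponding Whittaker coefficient is non-zero. The cuspidal support of $\pi^\flat_v$ is $(\chi_1,\dots,\chi_k,\mu_1,\dots,\mu_n;\rho)$, up to outer conjugation. Let $\CE_\tau$ and $\CE_{\tau\boxplus\tau'}$ be the residual representations formed with $\pair c$ in place of $V_0$. By (Z4) with $m=0$, $\pi_v^\flat$ is a quotient of $\CJ_{W\oplus\BH^k}(\CE_{\tau\boxplus\tau',v})$.

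By a theorem of M{\oe}glin (see \cite[Theorem 4.3]{HJLLZ}), the members of a local Arthur packet with exponents in $(-\frac12,\frac12)$ are irreducibly induced from those of the part of good parity. Here that part is the sum of the $(\mu_i^{\pm1},2)$ with $\mu_i^2=1$, for all three of $\CE_{\tau,v}$, $\CE_{\tau\boxplus\tau',v}$ and $\Pi_v$. Therefore
$$\CE_{\tau\boxplus\tau',v}=(\chi_1\circ\det)\times\cdots\times(\chi_k\circ\det)\rtimes\CE_{\tau,v},\qquad
\Pi_v=\xi_1\times\cdots\times\xi_m\rtimes\CE_{\tau,v}.$$
Apply Lemma \ref{filtration} to the first formula. Only indices $a\ge k$ occur, and the cuspidal support of $\pi^\flat_v$ forces $a=k$. Hence $\mathbf e_\rho\CJ_W(\CE_{\tau,v})\ne0$. By the second formula, $\CJ_W(\CE_{\tau,v})$ is the piece $a=0$ of $\CJ_W(\Pi_v)$.
\end{proof}

\subsection{Inert places when $m=1$}
The next lemma refines \cite[Propositions 3.1 and 3.3]{JLX}. It applies equally to $\Pi^A$ for even $d_A<2n$.

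\begin{lem}\label{inert}
Let $m=1$ and $\dim W=2n+2$. Let $u$ be an odd finite place where all data are unramified and $\eta_{\beta,u}$ is the non-trivial unramified quadratic character $\lambda$. Then $\CJ_{W_1}(\Pi_u)=0$, and every irreducible unramified subquotient of $\CJ_W(\Pi_u)$ has Satake parameter $\tau_u\oplus1\oplus\lambda$.
\end{lem}

\begin{proof}
Suppose $\omega_{\tau,u}=1$. Then \eqref{deltaA} holds at $u$ for $A=\emptyset$, and $W$ has Witt index $n$. Both claims follow from Lemma \ref{filtration}.

Suppose $\omega_{\tau,u}=\lambda$. Then $W$ is split, and $\tau_u$ consists of $1$, $\lambda$ and $n-1$ pairs $\mu^{\pm1}$. So $\Pi_u$ is a subquotient of $\delta\rtimes\Xi$. Here $\delta$ is the product of the $n-1$ characters $\mu\circ\det$ and a character inducing $\sigma_u$, and $\Xi$ is the unramified subquotient of $\lambda\nu^{-1/2}\rtimes\one$ on $\SO_5$. The representation $\Xi$ is invariant under twisting by $\lambda$ composed with the spinor norm, and so are its twisted Jacquet modules.

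Let $W'$ be split, and apply Lemma \ref{filtration} to $\CJ_{W'}(\lambda\nu^{-1/2}\rtimes\one)$. For $W'=0$ we get zero. For $\dim W'=2$ we get the trivial character, so $\CJ_{W'}(\Xi)=0$ by the invariance under twisting. For $\dim W'=4$ the pieces are $\lambda\rtimes1$ and $C_c^\infty(\SO_3\bs\SO_4)$. The part of the latter fixed by the centre is a summand of $C_c^\infty(\PGL_2)$ with its two-sided action. Hence the Satake parameter of an unramified subquotient of $\CJ_{W'}(\Xi)$ contains $1\oplus1$. By twisting, it equals $1\oplus1\oplus\lambda\oplus\lambda$. Now apply Lemma \ref{filtration} to $\delta\rtimes\Xi$, where only indices $a\ge n-1$ occur.
\end{proof}

\section{Cuspidal parts of the descent}\label{cusp}

Let $L\subset W$ be isotropic of dimension $p\ge1$. By \cite[Theorem 7.3]{GRS}, the constant term of $\varphi^{\psi_\ell}$ along the stabilizer of $L$ in $G$ is
\begin{equation}\label{ct}
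c_L(\varphi^{\psi_\ell})(g)=\sum_{q=0}^p\ \sum_\gamma\int_{M(\BA)}(\varphi^{U_q})^{\psi_{\ell+p-q}}(\gamma xg)\,dx .
\end{equation}
Here $\varphi^{U_q}$ is the constant term along the stabilizer in $H$ of a $q$-dimensional subspace of $L$. It is followed by a Bessel-Fourier coefficient with target group $\SO(W_p)$. The element $\gamma$ runs over a subset of $\GL(L)(F)$, which is $\{1\}$ for $q=p$. The unipotent group $M$ comes from a root exchange; it commutes with $\SO(W_p)$ and is normalized by $\GL(L)$.

By \eqref{constterm}, the integrands in \eqref{ct} are sums of terms indexed by the sets $A$ with $d_A=q\le p$. At a finite place $u$, the term indexed by $A$ factors $\SO(W_p)(F_u)$-equivariantly through a sum of copies of $\CJ_{W_p}(\Pi^A_u)$.

Take $v$ and $\rho$ as in \S\ref{aux}. Let $\CD^\rho\subset\CD_{\ell,\beta}$ be spanned by the $(f\otimes f')^{\psi_\ell}$, where $f'\in\Pi^v$ and the image of $f\in\Pi_v$ lies in $\mathbf e_\rho\CJ_W(\Pi_v)$. This space is stable under $G(\BA)$.

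\begin{prop}\label{cuspidal}
Let $\ell\le n$. The functions in $\CD^\rho$ are cuspidal. Under all the hypotheses of Theorem \ref{main}(d), the functions in $\CD_{n,\beta}$ are cuspidal.
\end{prop}

\begin{proof}
First let $k\ge2$. The constant term factors through the Jacquet module of $\mathbf e_\rho\CJ_W(\Pi_v)$. This module is zero for $p>n$. For $p\le n$, the projector $\mathbf e_\rho$ of $\SO(W_p)(F_v)$ acts on it as the identity. So we may apply this projector to $f$ without changing the left side of \eqref{ct} at $g=1$. It therefore suffices to prove that $\mathbf e_\rho\CJ_{W_p}(\Pi^A_v)=0$ whenever $d_A\le p$.

By \eqref{deltaA}, a piece of index $a$ on which $\mathbf e_\rho$ is non-zero satisfies
$$n-\lceil d_A/2\rceil\le a\le n-p .$$
Hence $p\le\lceil d_A/2\rceil\le\lceil p/2\rceil$, which forces $p=d_A=1$ and $a=n-1$. That piece is induced from $\CJ_{W_n}(\one)$, and $\mathbf e_\rho$ kills it by Lemma \ref{rho}.

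Now let $k=1$, so that $m=1$ and $\ell=n$. A non-zero piece of $\CJ_{W_p}(\delta_A\rtimes\Xi_A)$ satisfies $n-\lceil d_A/2\rceil\le a\le n+1-p$. For odd $d_A$ the second inequality is strict, because $\one$ is not generic. This leaves
$$(p,d_A)=(1,0),\quad(1,1),\quad(2,2).$$
In each case the piece is induced from unramified characters, so $\SO(W_p)(F_v)$ acts through the unramified block.

Suppose $\eta_\beta\ne1$. The term $(1,0)$ vanishes by Lemma \ref{inert}. In the other two cases $q=p$, so $\GL(L)(F_v)$ acts through twists of the $\tau_{A,v}$ by a power of $\nu$. Thus all constant terms of $\CD_{n,\beta}$ lie in the unramified block at $v$. Since $\rho$ is ramified, those of $\CD^\rho$ vanish. Under the hypotheses of (d), the case $(1,1)$ does not arise. In the case $(2,2)$ we then have $\eta_\beta\omega_{\tau_A}\ne1$. For $n\geq 2$ this term vanishes by Lemma \ref{inert} applied to $\Pi^A$. For $n=1$ the inequality says that $\chi_W\ne1$, so $W$ contains no isotropic plane.

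In the remaining case $k=1$, $\eta_\beta=1$, the class $\beta$ is not admissible. We never use $\CD^\rho$ in that case, and define it there to be $0$.
\end{proof}

\begin{rmk}\label{noncusp}
Take $m=n=\ell=1$, with $V_0$ and $W$ split and $\tau$ cuspidal. Then $\eta_\beta=\omega_\tau\ne1$. For $p=2$ only the term $q=2$ of \eqref{ct} remains. Its integrand is given by the Whittaker coefficient of $\sigma$, and root exchange preserves non-vanishing. So $\CD_{1,\beta}$ is not cuspidal. A restriction on the small summands of $\tau$ is therefore needed in Theorem \ref{main}(d), and also in the second assertion of Theorem 1.2(b) of the arXiv version of \cite{JLX}.
\end{rmk}

\section{Non-vanishing for a prescribed square class}\label{nonvan}

This section proves the following local-global principle.

\begin{prop}\label{faithful}
Assume that $\ell<n$, or that $\ell=n$ and $\beta$ is admissible. Let $v$ be a finite place. Let $f\in\Pi_v$ be such that $(f\otimes f')^{\psi_\ell}$ vanishes on $G(\BA)$ for all $f'\in\Pi^v$. If the image of $f$ in $\CJ_W(I_v)$ lies in $\CJ_W(I_v^\Omega)$, then this image is zero.
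\end{prop}

Fix $f_1\in I_v^\Omega$ with the same image as $f$. The hypothesis is stable under $G(F_v)$. By Lemma \ref{injective}, it is therefore enough to prove that
\begin{equation}\label{goal}
J(f_1)=0 .
\end{equation}

\subsection{Exchange of roots}
Define a linear form $\kappa=\kappa_0+\kappa_1$ on $\fh$ by
$$\kappa_0(x)=\sum_{i=1}^{2n-1}\pair{xe_{i+1},e_{-i}},\qquad\kappa_1(x)=\tfrac\beta2\pair{xe_{-\ell-1},e_{-\ell}},$$
with $\kappa_1=0$ if $\ell=0$. Call the Lie algebra $\fs$ of a unipotent $F$-subgroup {\it subordinate} if $\kappa([\fs,\fs])=0$. Then $\psi_\kappa(e^x)=\psi(\kappa(x))$ is a character, and we put
$$\CF_\fs(\varphi)=\int_{[\exp\fs]}\varphi(x)\psi_\kappa^{-1}(x)\,dx,\qquad
K(\fs)=\{h\in\Pi_v:\CF_\fs(h\otimes\Pi^v)=0\}.$$
On $N_\ell$ we have $\psi_\kappa=\psi_w$.

A {\it step} is a pair $(\fs,\fs')$ of subordinate algebras such that, with $\fe=\fs\cap\fs'$,
\begin{itemize}
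\item $[\fs+\fs',\fs+\fs']\subset\fe$;
\item the pairing $\kappa([\ ,\ ])$ on $\fs/\fe\times\fs'/\fe$ has no left kernel.
\end{itemize}
Let $\fk/\fe$ be the right kernel, and write $\fs=\fe\oplus\fa$. If $\lambda$ is a continuous $(\exp\fs',\psi_\kappa)$-equivariant functional, local or adelic, then
\begin{equation}\label{heis}
\lambda(e^ae^x\varphi)=\psi\big(\kappa(x)+\kappa([a,x])\big)\,\lambda(e^a\varphi),\qquad a\in\fa,\quad x\in\fs' .
\end{equation}
Hence $a\mapsto\lambda(e^a\varphi)$ is a Schwartz function. At a finite place its support is bounded in terms of the level of $\varphi$. We can thus define an $(\exp(\fs+\fk),\psi_\kappa)$-equivariant functional by
$$\CT\lambda(\varphi)=\int_\fa\lambda(e^a\varphi)\psi(-\kappa(a))\,da .$$
If $\lambda$ is bounded by a continuous seminorm, then $\CT\lambda$ is bounded by one that depends only on the first. By \eqref{heis}, smoothing $\varphi$ along $\fs'$ multiplies the integrand by an arbitrary Schwartz function of $a$. In particular $\CT$ is injective. The root exchange lemma \cite[Lemma 7.1]{GRS}, applied to $\fs+\fk$ and $\fs'$, says that
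\begin{equation}\label{exchange}
\CT\CF_{\fs'}(\varphi)=\CF_{\fs+\fk}(\varphi)=\int_{[\fk/\fe]}\CF_\fs(e^x\varphi)\psi(-\kappa(x))\,dx .
\end{equation}

For $h\in I_v$, put $h^\flat=\int e^ah\,\psi(-\kappa(a))\,da$, where the integral is over a sufficiently large lattice in $\fa(F_v)$. The image of $h^\flat$ in the $(\exp\fs',\psi_\kappa)$-coinvariants depends only on the image of $h$ in the $(\exp\fs,\psi_\kappa)$-coinvariants, since $\lambda(h^\flat)=\CT\lambda(h)$ for all $\lambda$.

\begin{lem}\label{step}
If $h\in K(\fs)$, then $h^\flat\in K(\fs')$.
\end{lem}

\begin{proof}
Take $\varphi=h\otimes f'$ in \eqref{exchange}. The last integrand vanishes at the points with trivial $v$-component, and these are dense in $[\fk/\fe]$. So $\CT\CF_{\fs'}(h\otimes f')=0$ for all $f'$. Smoothing $f'$ along $\fs'(\BA^v)$ removes the integration over $\fa(\BA^v)$. What remains is $\CF_{\fs'}(h^\flat\otimes f')=0$.
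\end{proof}

\subsection{From the Bessel-Fourier coefficient to the constant term}\label{chain}
We have $\kappa_0(x)=\frac12\mathrm{tr}(\mathsf Nx)$, where $\mathsf N\in\mathfrak{gl}(Y)\subset\fh$ sends $e_i$ to $e_{i+1}$ and $e_{2n}$ to $0$. Put
$$E_-=\sum_{i=1}^n(-1)^{n-i}e_i\wedge e_{2n+1-i}.$$

\begin{lem}\label{kernel}
The left kernel of $\kappa([\ ,\ ])$ on $\fc\times\fu_X$ is zero if $\ell<n$, and is $FE_-$ if $\ell=n$.
\end{lem}

\begin{proof}
The form $\kappa_1$ vanishes on $[\fu_Y,\fu_X]$, so we need the kernel of $\mathrm{ad}\,\mathsf N$ on $\fc$. On $V_0\wedge Y_\ell$ it is zero. On $\wedge^2Y$, the map $\mathrm{ad}\,\mathsf N$ raises the sum of the indices by one. So consider an element $\sum_{i=i_0}^{i_1}a_i\,e_i\wedge e_{d-i}$ of the kernel, with $a_{i_0}a_{i_1}\ne0$ and $2i_1<d$. The two extreme terms of its image give $d-i_0=2n$ and $d=2i_1+1$. Thus $i_1\ge n$. If the element lies in $\fc$, then $i_1\le\ell$, so $\ell=i_1=n$ and $d=2n+1$. The other terms give $a_{i+1}=-a_i$.
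\end{proof}

For $t\ge0$, define the {\it $t$-weight} on $V$, and hence on $\fh$, by giving $e_{\pm i}$ the weight $\pm(\ell+1-i-t)$ and $V_0$ the weight $0$. The form $\kappa_0$ is supported in weight $1$, and $\kappa_1$ in weight $1-2t$.

{\bf First stage.} Here subscripts refer to the $0$-weight. Since $w$ has weight $0$, the Lie algebra $\fg$ of $G$ is graded. The algebra $\fr=\fn_\ell+\fg_{\ge1}$ is subordinate, and $f\in K(\fr)$ by hypothesis. Its part of weight $\le0$ is spanned by the $e_i\wedge e_j$ with $i\le\ell$ and $i+j\ge2\ell+2$. This part is abelian and lies in $\fc$.

We claim that $[\fh_{q'},\fr_q]\subset\fr$ if $q\le0$ and $q+q'\ge1$. Indeed, for $x\in\fh_{q'}$ we have $[x,e_i\wedge e_j]=xe_i\wedge e_j+e_i\wedge xe_j$. The second term has positive weight and $i\le\ell$, so it lies in $\fn_\ell$. The vector $xe_i$ has positive weight, so it lies in $Y_\ell+W$. Since $e_j\in W$, the first term lies in $\fn_\ell+\fg_{\ge1}$.

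For integers $p\le1$ put
$$\fs_{(p)}=\fh_{\ge2-p}+\fr_{\ge p}.$$
Then $\fs_{(p)}=\fr$ for $p\ll0$, and $\fs_{(1)}=\fh_{\ge1}$. Let $p\le0$. By the claim, all brackets in $\fs_{(p)}+\fs_{(p+1)}$ lie in $\fh_{\ge2-p}+\fr_{\ge p+1}=\fs_{(p)}\cap\fs_{(p+1)}$. If two homogeneous elements of $\fs_{(p)}$ have weights adding up to $1$, both lie in $\fr$. So $\fs_{(p)}$ is subordinate. As $E_-$ has weight $1$ when $\ell=n$, Lemma \ref{kernel} shows that $(\fs_{(p)},\fs_{(p+1)})$ is a step, with $\fa=\fr_p\subset\fc$.

{\bf Second stage.} Let $\fs^t$ be the part of $\fh$ of $t$-weight $>\frac12$. It is subordinate, because $\kappa$ vanishes in weights $>1$. We have $\fs^0=\fs_{(1)}$ and $\fs^t\cap\fu_Y\subset\fc$. For large $t$, $\fs^t$ equals $\fs^\infty=\fz+\fu_X$.

The algebra $\fs^t$ changes at finitely many values of $t$. At such a value the part of weight $\frac12$ is $\fa\oplus\fa'$, with $\fa\subset\fc$ and $\fa'\subset\fu_X$. As $t$ crosses this value, $\fa$ is replaced by $\fa'$. By Lemma \ref{kernel} this is a step, with one exception: $\ell=n$ and $t=\frac14$, where $E_-\in\fa$.

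Through both stages, the intersections with $\fc$ decrease from $\fc$ to $0$, each being an ideal in the previous one. The spaces $\fa$ are successive complements. Hence the product of the sets $\exp\fa$, in reverse order, parametrizes $C$ with its Haar measure.

\subsection{The case $\ell<n$}\label{stable}
Apply $\flat$ to $f$ and to $f_1$ at every step, with the same large lattices, and call the results $f^\sharp$ and $f_1^\sharp$. Then
$$\CW_v(f^\sharp)=\CW_v(f_1^\sharp)=J(f_1),$$
and $f^\sharp\in K(\fs^\infty)$ by Lemma \ref{step}. Let $\ev$ be the evaluation of forms in $\sigma$ at the identity. By \S\ref{resid}, we have $\CF_{\fs^\infty}=\ev\circ\bigotimes_u\CW_u$ for suitable normalizations. Each $\CW_u$ is non-zero on $\Pi_u$ and is $\SO(V_0)(F_u)$-equivariant. Hence
\begin{equation}\label{ev}
\ev\big(J(f_1)\otimes\sigma^v\big)=0 .
\end{equation}
So the forms in $J(f_1)\otimes\sigma^v$ vanish on $\SO(V_0)(F)\,\SO(V_0)(\BA^v)$. This set is dense by weak approximation, and \eqref{goal} follows.

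\subsection{The case $\ell=n$}\label{boundary}
The element $E_-$ maps $X$ isomorphically onto $Y$. Let $E_+\in\wedge^2X$ be its inverse. These two elements generate a subgroup $\SL_2\subset H$, which centralizes $\mathsf N$ and $\SO(V_0)$ and preserves the $\frac12$-weight. Its torus element $z(y)$ acts by $y$ on $X$ and by $y^{-1}$ on $Y$.

Let $U$ be the unipotent group whose Lie algebra is the part of $\fh$ of $\frac12$-weight $\ge\frac12$. The part of weight $\frac12$ is $\fa^-\oplus\fa^+$, where $\fa^-=V_0\wedge e_n$ and $\fa^+=V_0\wedge e_{-n-1}$. Write $\fs^-=\fs^t$ for $\frac14<t<\frac12$, and $\fs^+=\fs^t$ for $\frac12<t<\frac34$. Thus $\fs^\pm$ is the sum of $\fa^\pm$ and the part of weight $\ge1$. By Lemma \ref{kernel}, the pair $(\fs^0,\fs^-+FE_-)$ is a step. Let $f^\sharp$ and $f_1^\sharp$ now denote the results of the first stage followed by this step. Then
\begin{equation}\label{sharpK}
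f^\sharp\in K(\fs^-+FE_-).
\end{equation}

{\bf The Fourier-Jacobi coefficient.} The group $U$ maps onto the Heisenberg group of $\fa^-\oplus\fa^+$. Let $\omega$ be the Weil representation of $U(\BA)\rtimes\Mp_2(\BA)$ on which the part of weight $\ge1$ acts by $\psi_{\kappa_0}^{-1}$. Let $\varepsilon^\pm$ be its $(\exp\fs^\pm,\psi_{\kappa_0}^{-1})$-equivariant functionals. They are the evaluations at $0$ in the two Schr\"odinger models, and $\varepsilon^\pm$ is invariant under $\exp(\BA E_\pm)$.

We realize $\alpha\in\omega$ as the Schwartz function $\alpha(x)=\varepsilon^-(\omega(e^{x\wedge e_{-n-1}})\alpha)$ on $V_0(\BA)$. Then $\varepsilon^+(\alpha)=\int\alpha$. The element $e^{x\wedge e_{-n-1}}$ sends $e_{n+1}$ to $e_{n+1}+x-\frac12\pair{x,x}e_{-n-1}$. Hence
\begin{equation}\label{weil}
\omega(e^{bE_-})\alpha(x)=\psi\big(\tfrac12b\pair{x,x}\big)\alpha(x),\qquad\text{while}\qquad\psi_\kappa(e^{bE_-})=\psi\big(\tfrac12b\beta\big).
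\end{equation}
So $\Mp_2$ acts by the Weil representation attached to $V_0$. For a genuine automorphic function $Q$ on $\Mp_2(\BA)$, put
$$Q_\beta(g)=\int_{F\bs\BA}Q(e^{bE_-}g)\psi(-\tfrac12b\beta)\,db .$$

Let $\theta_\alpha$ be the theta series of $\alpha$, and define
$$\FJ(\varphi,\alpha;g)=\int_{[U]}\varphi(xg)\theta_\alpha(xg)\,dx,\qquad g\in\Mp_2(\BA).$$
This does not depend on $\beta$. Unfolding $\theta_\alpha$ in the two models gives
\begin{align}
\FJ(\varphi,\alpha;1)&=\int_{\fa^-(\BA)}\CF_{\fs^+}(e^a\varphi)\,\varepsilon^+(\omega(e^a)\alpha)\,da,\label{unfold+}\\
\FJ_\beta(\varphi,\alpha;1)&=\int_{\fa^+(\BA)}\CF_{\fs^-+FE_-}(e^a\varphi)\,\varepsilon^-(\omega(e^a)\alpha)\,da.\label{unfold-}
\end{align}

{\bf Its leading term.} At each place $u$, let $\CW_u^+:I_u\to\sigma_u$ be obtained from $\CW_u$ by applying $\CT$ along the steps between $\fs^+$ and $\fs^\infty$. It is invariant under $\exp(F_uE_+)$, because $E_+\in\fk$ at $t=\frac34$. These steps remove $n^2-n$ dimensions from $\wedge^2Y$ and $(n-1)(2m+1)$ dimensions from $V_0\wedge Y$. The map $\CW_u$ transforms under $z(y)$ by $\omega_\tau(y)|y|^{2n(n+m-1/2)}$. Since
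$$2n(n+m-\tfrac12)-2(n^2-n)-(n-1)(2m+1)=2m+1,$$
the map $\CW_u^+$ transforms by $\omega_\tau(y)|y|^{2m+1}$. For $h\in I_u$ and $\alpha\in\omega_u$ put
$$\Phi_u(h,\alpha;g)=\int_{\fa^-(F_u)}\CW_u^+(e^agh)\,\varepsilon^+(\omega(e^ag)\alpha)\,da,\qquad g\in\Mp_2(F_u).$$
Under $g\mapsto z(y)g$, the change of variable in $a$ cancels the factor $|y|^{2m+1}$. Therefore $\Phi_u(h,\alpha)$ is a $\sigma_u$-valued section of a genuine principal series $\wt I_u$ at the point $s_0=m-\frac12$. Its inducing character is $\omega_{\tau,u}$ times that of the Siegel-Weil sections $\varepsilon^+(\omega(g)\alpha)$ of $V_0$. Put $\Phi(\varphi,\alpha)=\ev\circ\bigotimes_u\Phi_u(\varphi_u,\alpha_u)$.

\begin{lem}\label{asymp}
The function $\FJ(\varphi,\alpha)-\Phi(\varphi,\alpha)$ is bounded on Siegel sets.
\end{lem}

\begin{proof}
Let $y\ge1$ be real, embedded diagonally at the archimedean places. Call a functional $\lambda$ on $\Pi$ {\it negligible} if for every $i$ there is a continuous seminorm $p_i$ with $|\lambda(z(y)\varphi)|\le y^{-i}p_i(\varphi)$.

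Consider a step $(\fs,\fs')$ with $t>\frac12$. The element $z(y)$ normalizes both algebras and preserves $\kappa$ on them. So $\CT(\lambda\circ z(y))$ and $(\CT\lambda)\circ z(y)$ differ by a fixed power of $y$, and $\CT$ preserves negligible functionals.

The space $\fk/\fe$ has a basis in $\fu_X$, which $z(y)$ expands. By uniform moderate growth, the derivatives of order $i$ of $x\mapsto\CF_\fs(e^xz(y)\varphi)$ on $[\fk/\fe]$ are at most $y^{B-i}$ times a seminorm of $\varphi$, with $B$ independent of $i$. The level of this function does not depend on $y$, and its mean is $\CT\CF_{\fs'}(z(y)\varphi)$ by \eqref{exchange}. Hence $\CF_\fs-\CT\CF_{\fs'}$ is negligible.

By induction, $\CF_{\fs^+}-\ev\circ\bigotimes_u\CW_u^+$ is negligible. A Siegel set is contained in the set of products $z(y)g$, with $y\ge1$ and $g$ in a compact set. The lemma now follows from \eqref{unfold+}, after conjugating $z(y)$ past $e^a$: the seminorms of $e^ag\varphi$ grow polynomially in $a$, while $\varepsilon^+(\omega(e^ag)\alpha)$ is a Schwartz function.
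\end{proof}

{\bf The set $S$.} We recall the structure of $\wt I_u$ (see \cite{W80} and \cite[Chapter 8]{KRY}). It is irreducible unless $u$ is real, or $u$ is finite and $m=1$. In these two cases there is a unique anisotropic space $V'_u$ of dimension $2m+1$ such that $\det V'_u/\det V_0$ corresponds to $\omega_{\tau,u}$. Its Siegel-Weil sections form the only non-zero proper closed submodule of $\wt I_u$. The Jacquet integral
$$\mathrm{Wh}_{\beta,u}(\Phi)=\int_{F_u}\Phi(e^{bE_-})\psi(-\tfrac12b\beta)\,db$$
converges absolutely and is non-zero on $\wt I_u$. On Siegel-Weil sections it is an integral over the quadric $\pair{x,x}=\beta$, by \eqref{weil}. So it is non-zero on the proper submodule exactly when $V'_u$ represents $\beta$. For real $u$ this means $\eta_{\beta,u}=\mathrm{sgn}^m$. For finite $u$ it means $\eta_{\beta,u}\ne1$.

Let $R_u\subset\wt I_u$ be the closed span of the sections obtained by applying continuous linear forms on $\sigma_u$ to the $\Phi_u(h,\alpha)$ with $h\in\Pi_u$. It is a submodule, and it is non-zero because $\CT$ is injective. For almost all $u$ it contains the spherical vector, which generates $\wt I_u$. We define the finite set
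$$S=\{u:R_u\ne\wt I_u\}.$$
Put $\Lambda_u=\mathrm{Wh}_{\beta,u}\circ\Phi_u:I_u\otimes\omega_u\to\sigma_u$. If $\beta$ is admissible, then $\Lambda_u$ is non-zero on $\Pi_u\otimes\omega_u$ for every $u$.

Extend $\Phi\in\otimes_u\wt I_u$ to a standard section $\Phi_s$. For a large finite set $T$, the $\beta$-th coefficient of the Eisenstein series $E(\Phi_s)$ is the product of the Jacquet integrals at $T$ and of
$$L^T(s+\tfrac12,\eta_\beta)\big/\zeta_F^T(2s+1).$$
This ratio is holomorphic and non-zero at $s_0$ if $m\ge2$ or $\eta_\beta\ne1$. In that case let $\mathrm{Wh}_\beta(\Phi)$ be the value of $E(\Phi_s)_\beta(1)$ at $s_0$.

\begin{lem}\label{eis}
Assume that $m\ge2$ or $\eta_\beta\ne1$. Let $Q$ be a smooth genuine automorphic function on $\Mp_2(\BA)$, of finite level, such that $Q-\Phi$ is bounded on Siegel sets. If $Q_\beta$ vanishes on $\Mp_2(\BA^v)$, then $\mathrm{Wh}_\beta(\Phi)=0$.
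\end{lem}

\begin{proof}
By projecting to types of the archimedean maximal compact subgroup, we may assume that $\Phi$ is finite under it. Let $E$ be the constant term of the Laurent expansion of $E(\Phi_s)$ at $s_0$. On a Siegel set, $E-\Phi=O(|y|^{1-s_0+\epsilon})$. Since $s_0>0$, the function $Q'=E-Q$ is square-integrable. We have $Q'_\beta=E_\beta$ on $\Mp_2(\BA^v)$, and hence on its product with an open subgroup at $v$. Call this open set $\mathcal O$.

Choose an odd finite place $u\ne v$ at which all data are unramified, with $\eta_{\beta,u}\ne1$ if $m=1$. Let $\mathsf T$ be a self-adjoint generator of the genuine spherical Hecke algebra at $u$. Let $a$ be its eigenvalue on $\wt I_u$, which is real. Then $\mathsf TE_\beta=aE_\beta$, because $E(\Phi_s)_\beta$ is holomorphic at $s_0$. For small $\epsilon>0$, the operators $(1-\epsilon(\mathsf T-a)^2)^j$ on $L^2$ converge strongly to the projection onto the $a$-eigenspace. Let $Q''$ be the projection of $Q'$. Taking the $\beta$-th coefficient is continuous from $L^2$ to $L^2_{\mathrm{loc}}$. Hence $Q''_\beta=E_\beta$ almost everywhere on $\mathcal O$.

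If $Q''\ne0$, it generates under $\Mp_2(F_u)$ an irreducible unitary representation, namely the spherical constituent of $\wt I_u$. For $m\ge2$ this constituent is not unitary, since $s_0>1$. For $m=1$ it is an even Weil representation, which has no Whittaker functional of index $\beta$ because $\eta_{\beta,u}\ne1$. In both cases $Q''_\beta=0$. So $E_\beta(1)=0$.
\end{proof}

{\bf Proof of \eqref{goal}.} Let $\alpha_v$ be the characteristic function of a small lattice in $V_0(F_v)$, normalized so that $\varepsilon^+(\alpha_v)=1$. Put $\varphi=f^\sharp\otimes f'$ and $\alpha=\alpha_v\otimes\alpha'$, with $f'$ and $\alpha'$ arbitrary. By \eqref{sharpK} and \eqref{unfold-}, $\FJ_\beta(\varphi,\alpha)$ vanishes on $\Mp_2(\BA^v)$. Lemmas \ref{asymp} and \ref{eis} give $\mathrm{Wh}_\beta(\Phi(\varphi,\alpha))=0$. With the unramified factors normalized, this reads
\begin{equation}\label{product}
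\ev\Big(\Lambda_v(f^\sharp,\alpha_v)\otimes\bigotimes_{u\ne v}\Lambda_u(f'_u,\alpha'_u)\Big)=0 .
\end{equation}

Any given compact subset of $\exp(\fs^-+FE_-)(F_v)$ acts on $\alpha_v$ by $\psi_{\kappa_0}^{-1}$, once the lattice is small enough. Then $\Lambda_v(\cdot,\alpha_v)$ transforms by $\psi_\kappa$ under that subset. The vectors $f^\sharp$ and $f_1^\sharp$ have the same image in the $\psi_\kappa$-coinvariants of this group. So for a small lattice,
$$\Lambda_v(f^\sharp,\alpha_v)=\Lambda_v(f_1^\sharp,\alpha_v)
=\int_{F_v}\int_{\fa^-(F_v)}\CW_v^+(e^ae^{bE_-}f_1^\sharp)\,\psi(-\tfrac12b\beta)\,da\,db=J(f_1).$$
For the middle equality, note that the integrand has compact support, and that $\varepsilon^+(\omega(e^ae^{bE_-})\alpha_v)=1$ on this support. The last equality is the parametrization of $C$ in \S\ref{chain}.

The maps $\Lambda_u$ are $\SO(V_0)(F_u)$-equivariant, and they are non-zero on $\Pi_u\otimes\omega_u$ because $\beta$ is admissible. Hence \eqref{product} implies \eqref{ev}, and \eqref{goal} follows as in \S\ref{stable}. This proves Proposition \ref{faithful}. \qed

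\section{Solutions of the reciprocal branching problem}\label{final}

We first show that genericity can be read off at the auxiliary place. As $G$ need not be quasi-split, we pass to a symplectic group by a theta lift in the stable range, following Gan and Ichino \cite{GI18} and Chen and Zou \cite{CZ}.

\begin{lem}\label{generic}
Let $\pi$ be an irreducible cuspidal representation of $\SO(W)(\BA)$, with $W$ split at $v$ and $\dim W=2n+2k$, where $n\ge0$ and $k\ge2$. Suppose that $\pi_v$ has cuspidal support $(\mu_1,\dots,\mu_n;\rho)$ as in \S\ref{aux}. Then the parameter of $\pi$ is generic.
\end{lem}

\begin{proof}
Let $\wt\pi$ be a cuspidal representation of $\mathrm O(W)(\BA)$ lying over $\pi$. By \cite[Theorem 2.1]{CZ} and its proof, $\wt\pi$ has a global Arthur parameter $\Psi$, and for large $N$ the product of its local theta lifts occurs in the discrete spectrum of $\Sp_{2N}$ with parameter
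$$\big(\Psi\boxplus(1,2N+1-\dim W)\big)\otimes\chi_W .$$
By \cite{A}, the lift $\theta(\wt\pi_v)$ lies in the corresponding local Arthur packet. By a theorem of M{\oe}glin (see \cite[\S2]{At}), its extended cuspidal support is obtained from that parameter by restricting both factors $\SL_2$ to $\mathrm{diag}(\nu^{1/2},\nu^{-1/2})$.

On the other hand, $\phi_\rho$ does not contain the trivial character. So a representation of $\mathrm O_{2k}$ lying over $\rho$ lifts to a supercuspidal representation of $\Sp_{2k}$ with parameter $\phi_\rho\oplus1$ \cite[Theorem C.5]{GI14}. By \cite{K}, the extended cuspidal support of $\theta(\wt\pi_v)$ consists of $\phi_\rho$, the $\mu_i^{\pm1}$, and the $\nu^j$ with $|j|\le N-n-k$.

Comparing the two descriptions, we find that the contribution of $\Psi_v$ is $\phi_\rho\oplus\bigoplus_i(\mu_i\oplus\mu_i^{-1})$. No two of its irreducible summands differ by a twist by $\nu$. Hence $\Psi$ has no summand $(\tau',b)$ with $b\ge2$.
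\end{proof}

The next proposition is the converse of (Z4). The issue is that a local zeta integral might have a pole. We exclude this by a ramified twist, a device familiar from the proof of functoriality by converse theorems \cite{CKPSS}.

\begin{prop}\label{contains}
If $\pi$ has a generic parameter and pairs non-trivially with $\CD_{\ell,\beta}$, then $\pi$ is a solution for $\sigma$ and $\phi_\pi$ contains $\tau$.
\end{prop}

\begin{proof}
For some factorizable data, $\CZ(s)$ has a pole of order $r$ at $s=\frac12$. By (Z1), $\pi$ is a solution. By (Z2), it suffices to show that $\prod_{u\in T}\CZ_u(s)$ is holomorphic at $\frac12$.

By the Grunwald-Wang theorem there is a Hecke character $\chi$ of order $3$ that is trivial at the places of $T$ and ramified somewhere. Let $T'$ be its set of ramified places. Form the zeta integral for $\tau\chi$, with the same data at $T$ and with data at $T'$ as in (Z3).

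As $\chi^2$ is ramified on $T'$, no $\tau_i\chi$ is isomorphic to $(\tau_j\chi)^\vee\nu^{s'}$ for any $j$ and $s'$. So at $s=\frac12$, each rank one intertwining operator in the constant terms of the new Eisenstein series is either on the unitary axis, or at a positive point for a cuspidal datum that is not self-associate. These operators are holomorphic there, and hence so is the Eisenstein series \cite[IV.1, IV.3]{MW}.

The value $L^{T\cup T'}(1,\tau\chi\times\pi)$ is non-zero \cite{Sh}, since $\phi_\pi$ is generic. The denominators in (Z2) are finite and non-zero at $s=\frac12$. Thus (Z2) for $\tau\chi$ shows that $\prod_{u\in T}\CZ_u(s)$ has no pole at $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (c) is (Z4) together with Proposition \ref{contains}.

For Part (d), let $\pi$ pair non-trivially with $\CD_{n,\beta}$. Then $\pi_u$ is a quotient of $\CJ_W(\Pi_u)$ at each finite place. By Lemma \ref{inert}, its Satake parameter is $\tau_u\oplus1\oplus\lambda$ for infinitely many $u$. No two of these characters differ by $\nu$, so the parameter of $\pi$ is generic. Cuspidality is Proposition \ref{cuspidal}. Multiplicity one follows from the uniqueness of local Bessel models, as in \cite[\S6]{JLX}.

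For Parts (a) and (b), take $v$ and $\rho$ as in \S\ref{aux}. By Proposition \ref{localnonzero}, there is $f\in\Pi_v$ whose image is a non-zero vector of $\mathbf e_\rho\CJ_W(\Pi_v)$, and this vector lies in $\CJ_W(I_v^\Omega)$. Proposition \ref{faithful} gives $\CD^\rho\ne0$, which proves (a).

The functions in $\CD^\rho$ have uniform moderate growth, and they are cuspidal by Proposition \ref{cuspidal}. So they are square-integrable, and their closure contains an irreducible cuspidal representation $\pi$. Its component $\pi_v$ is a quotient of $\mathbf e_\rho\CJ_W(\Pi_v)$. If $k\ge2$, the parameter of $\pi$ is generic by Proposition \ref{localnonzero}(3) and Lemma \ref{generic}. If $k=1$, it is generic by Part (d).

By Part (c), $\pi$ is a solution and $\phi_\pi=\tau\boxplus\phi'$. The central character of $\phi'$ is $\chi_W\omega_\tau=\eta_\beta$. The functions $L(s,\tau\times\phi_\sigma)$ and $L(s,\phi'\times\phi_\sigma)$ are entire, and their product is non-zero at $\frac12$ by \cite[Theorem 5.7]{JZ20}. Finally, varying $\rho$ gives infinitely many inequivalent $\pi$.
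\end{proof}

Corollary \ref{cor} follows: the condition is sufficient by Part (b) with $0\le\ell<n$, and necessary by \cite[Theorem 5.7]{JZ20}.

\begin{proof}[Proof of Theorem \ref{poincare}]
Put $G=\SO(W)$, and let $R\subset G$ be the Bessel subgroup attached to $V_0$. Choose $v$ and $\rho$ as in \S\ref{aux}, with $n=0$ and $2k=\dim W\ge4$. By Lemma \ref{rho}, the supercuspidal representation $\rho$ embeds in the compactly induced representation $\CJ_W(\sigma_v)$. Choose $f_v$ in its image with $f_v(1)\ne0$. By weak approximation there is $\xi\in\sigma^v$ with $\ev(f_v(1)\otimes\xi)\ne0$.

Away from $v$, average a function in $C_c^\infty(G(\BA^v))$ over $R(\BA^v)$ against $\xi$ and the Bessel character. This gives a section $f^v$ with compact support modulo $R(\BA^v)$, and we can take $f^v(1)$ as close to $\xi$ as we wish. Put
$$\mathcal P(g)=\sum_{\gamma\in R(F)\bs G(F)}\ev\big((f_v\otimes f^v)(\gamma g)\big).$$
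The group $R$ has no non-trivial algebraic character, so it is the stabilizer of a vector in a rational representation of $G$. The sum is therefore locally finite. If the archimedean support is small enough, only $\gamma=1$ contributes to $\mathcal P(1)$, and then $\mathcal P\ne0$.

The function $\mathcal P$ is a finite sum of integrals over $x\in[R]$ of a form in $\sigma$, times the Bessel character, times a kernel $\sum_{\gamma\in G(F)}h(x^{-1}\gamma g)$ with $h\in C_c^\infty(G(\BA))$. Such a kernel has moderate growth in $x$, uniformly in $g$. Since $\sigma$ is cuspidal, $\mathcal P$ is bounded. It generates a multiple of $\rho$ under $G(F_v)$, so it is cuspidal.

Let $\pi$ be an irreducible cuspidal representation that is not orthogonal to $\mathcal P$. Then $\pi_v\cong\rho$, so $\phi_\pi$ is generic by Lemma \ref{generic}. Unfolding the inner product shows that $(\pi,\sigma)$ has a non-zero Bessel period. Varying $\rho$ completes the proof.
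\end{proof}

\begin{rmk}\label{sharp}
At depth $n$, Theorem \ref{main}(b) fails without conditions on $\beta$. If $m=1$ and $\eta_\beta=1$, there is no generic orthogonal parameter $\phi'$ of dimension $2$ with trivial central character.

Next suppose that $V_0$ is positive definite at a real place $u$, and that the parameter of $\tau_u$ is a sum of $n$ pairs of characters $\chi\oplus\chi^{-1}$. If $\beta<0$ at $u$, then $G(F_u)$ has real rank $n-1$, so no parameter containing $\tau_u$ is relevant for it. Hence the conclusion of Part (b) fails for all such $\beta$, and $u\in S$. For an example with $m=n=1$ and $F=\BQ$, take $\sigma$ on a definite group. Its Jacquet-Langlands transfer has a non-zero period over a real quadratic torus against some character. By \cite{W85}, the automorphic induction $\tau$ of that character satisfies \eqref{Lnonzero}.
\end{rmk}

\end{document}
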